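\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,240mm},centering]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
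\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[Weak Mordell--Weil for zero-cycles]{Local to global principles and the weak Mordell--Weil conjecture for zero-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over a number field. We show that the local to global conjecture of Colliot-Th\'el\`ene, Kato and Saito, which describes the image of the localization map on zero-cycles, also controls its kernel: it implies that $\CH_0(X)/n\to\prod_{v\mid n}\CH_0(X_v)/n$ is an isomorphism up to finite groups. If these local groups are finite, then the finiteness of $\CH_0(X)/n$ already follows from the conjecture that the Brauer--Manin obstruction is the only obstruction to zero-cycles of degree one. No assumption is made on the dimension, the geometry or the reduction of $X$. The main tool is an unconditional uniform bound for the Brauer--Manin obstruction to lifting zero-cycles in a fibration.
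\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We fix a number field $K$ with set of places $P_K$. A variety is called \emph{nice} if it is smooth, projective and geometrically integral. For a nice variety $X$ over $K$ we write $X_v=X_{K_v}$, and $A_0(X)\subset\CH_0(X)$ for the classes of degree zero. For an abelian group $A$ we put $\widehat A=\varprojlim_nA/n$ and $A^\vee=\mathrm{Hom}(A,\Q/\Z)$. The following two conjectures go back to Colliot-Th\'el\`ene, Sansuc, Kato and Saito (see \cite[Sec. 7]{KaS86} and \cite[Conj. 1.5]{Co95}). They are called $(E_0)$ and $(E_1)$ in \cite{Wi12}.

\begin{conj}\label{E0}
For every nice variety $X$ over $K$, the Brauer--Manin pairing gives an exact sequence
$$\widehat{A_0(X)}\to\prod_{v\in P_K}\widehat{A_0(X_v)}\to\Br(X)^\vee.$$
\end{conj}

\begin{conj}\label{E1}
Every nice variety $X$ over $K$ which carries a family of local zero-cycles of degree one orthogonal to $\Br(X)$ has a zero-cycle of degree one.
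\end{conj}

Both statements hold for curves whose Jacobian has finite Tate--Shafarevich group (\cite{Sa89}, \cite{Co99}), for compactifications of homogeneous spaces of linear groups (\cite{HW20}) and for many fibrations (\cite{Wi12}, \cite{HW16}).

Let $d=\dim X$. In \cite{HL19}, Haas and L\"uders prove an analogue of Conjecture \ref{E0} for the higher zero-cycles $\CH^{d+1}(X,a,\Z/n\Z)$, when $n$ is odd or $K$ has no real place. They use the Kato conjectures to compare these groups with \'etale cohomology. The comparison also controls the \emph{kernel} of the localization map, which they show to be finite for $a=1$ under a condition on the reduction at the places dividing $n$.

For ordinary zero-cycles this comparison is not available, and Conjectures \ref{E0} and \ref{E1} make no assertion about the kernel
$$\Sha(\CH_0(X)/n):=\ker\Big[\CH_0(X)/n\to\prod_{v\in P_K}\CH_0(X_v)/n\Big].$$
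Its finiteness is part of a separate problem, the weak Mordell--Weil conjecture for zero-cycles (see \cite{Co95}).

\begin{conj}\label{WMW}
For every nice variety $X$ over $K$ and every $n\geq1$, the group $\CH_0(X)/n$ is finite.
\end{conj}

This would follow from Bass' finiteness conjecture. For curves it is a consequence of the Mordell--Weil theorem. For surfaces, the finiteness theorems obtained from the Merkurjev--Suslin theorem mainly concern the case $H^2(X,\mathcal O_X)=0$ (\cite{Co83}, \cite{CR91}). The case of abelian varieties is announced in the preprint \cite{BC19}, which we do not use. To our knowledge, the finiteness of $\Sha(\CH_0(X)/n)$ is open for general surfaces and for general rationally connected threefolds. Over a $p$-adic field, $\CH_0/n$ is finite for $n$ prime to $p$ by work of Saito and Sato (Theorem \ref{SS}), and it is expected to be finite for all $n$.

Our main theorem says that the local to global conjectures reduce Conjecture \ref{WMW} to this local question. Let
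$$\lambda_n:\CH_0(X)/n\to\prod_{v\mid n}\CH_0(X_v)/n$$
be the localization map at the finite places dividing $n$.

\begin{theorem}[Thm. \ref{mainintext} and Thm. \ref{degreeone}]\label{main}
Let $X$ be a nice variety over $K$ and $n\geq1$.
\begin{enumerate}
\item If Conjecture \ref{E0} holds, then $\lambda_n$ has finite kernel and finite cokernel. In particular $\Sha(\CH_0(X)/n)$ is finite, and $\CH_0(X)/n$ is finite if and only if $\CH_0(X_v)/n$ is finite for all $v\mid n$.
\item If Conjecture \ref{E1} holds, then there is an $a\geq1$ such that $\ker(\lambda_{n^a})$ has finite image in $\CH_0(X)/n$. In particular $\CH_0(X)/n$ is finite if $\CH_0(X_v)/n$ is finite for all $v\mid n$.
\end{enumerate}
\end{theorem}

The theorem is conditional. We prove neither Conjecture \ref{E0} nor Conjecture \ref{E1}, and we apply them to auxiliary varieties, not only to $X$. We also do not prove the finiteness of the local groups for $v\mid n$.

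\begin{corollary}[Cor. \ref{corintext} and Thm. \ref{degreeone}]
Assume Conjecture \ref{E0} or Conjecture \ref{E1}.
\begin{enumerate}
\item If $X$ is geometrically rationally connected, then the map $A_0(X)\to\prod_vA_0(X_v)$ has finite kernel.
\item If $X$ is a surface and $\CH_0(X_v)/n$ is finite for all $v\mid n$, then the map $H^3(X,\mu_n^{\otimes2})\to H^3_{\mathrm{nr}}(X,\mu_n^{\otimes2})$ has finite cokernel.
\end{enumerate}
\end{corollary}

The idea of the proof is to turn divisibility into a lifting problem. In Section \ref{secsplit} we construct a smooth morphism $f:W\to X$ with geometrically connected fibers such that every zero-cycle coming from $W$ is divisible by $n$, up to a finitely generated group. We then restrict $f$ to a curve $C$ through the cycles which we want to lift. On a curve, divisibility can be tested locally, so it is enough to lift approximately. This is what Conjecture \ref{E0} provides, up to a Brauer--Manin obstruction.

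For a surjective morphism $g:V\to C$ from a nice variety to a nice curve, the obstruction is dual to the group
$$\Ob(V/C):=\{\alpha\in\Br(V):\ \alpha\perp\ker[A_0(V_v)\to A_0(C_v)]\text{ for all }v\in P_K\}\,/\,g^*\Br(C).$$
We know almost nothing about the fibers of $f$, and the genus of $C$ grows with the number of cycles. The obstruction can nevertheless be bounded, unconditionally.

\begin{theorem}[Thm. \ref{boundintext}]\label{bound}
Let $X$ be a nice variety of dimension $\geq1$, let $f:W\to X$ be smooth, quasi-projective and surjective with geometrically connected fibers, and let $N\geq1$. There is a constant $c$, depending only on $f$ and $N$, with the following property. Let $S\subset P_K$ be finite and non-empty, and let $z_1,\dots,z_r\in A_0(X)$ be divisible by $N$ in $A_0(X_v)$ for all $v\in S$. Then there are a nice curve $C$, a morphism $C\to X$, classes $\zeta_i\in A_0(C)$ mapping to $z_i$, and a nice compactification $V\to C$ of $W\times_XC\to C$, such that
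$$\zeta_i\in NA_0(C_v)\ \text{ for all $i$ and all $v\in S$},\qquad |\Ob(V/C)/N|\leq c.$$
\end{theorem}

This rests on a Lefschetz theorem (Section \ref{seclef}) and a moving lemma (Section \ref{secmov}). The use of Hilbert's irreducibility theorem to control Brauer groups is due to Harari \cite{Ha94}. It is a standard step in the fibration method for zero-cycles (\cite{Li13}, \cite{HW16}), where the fibers are rationally connected or satisfy similar conditions.

Finally, in Section \ref{secone} we show that Conjecture \ref{E1} implies a cohomological form of Conjecture \ref{E0}, which is enough for part (2) of Theorem \ref{main}. That section, and only that section, uses a recent theorem of Cao and Zhou \cite{CZ26}.

\section{The Brauer--Manin pairing}\label{secbm}
All cohomology is \'etale, $\ell$ denotes a prime and $G_F$ is the absolute Galois group of a field $F$. Let $X$ be a nice variety over $K$. The pairing
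$$\langle\ ,\ \rangle_v:\CH_0(X_v)\times\Br(X_v)\to\Q/\Z$$
extends to completions because $\Br(X_v)$ is torsion. A given class of $\Br(X)$ pairs trivially with $\CH_0(X_v)$ for almost all $v$. The groups $\Br(X_v)[\ell]$ are finite. Hence $\Br(X_v)^\vee$ is the product of the finitely generated $\Z_\ell$-modules $\Br(X_v)\{\ell\}^\vee$.

\begin{lemma}\label{closed}
For every subgroup $T\subset A_0(X_v)$, the image of $\widehat T\to\Br(X_v)^\vee$ is the closure of the image of $T$.
\end{lemma}
\begin{proof}
The map is the product over all $\ell$ of the $\Z_\ell$-linear maps $\varprojlim_rT/\ell^r\to\Br(X_v)\{\ell\}^\vee$. Submodules of finitely generated $\Z_\ell$-modules are closed, so the image is closed. Moreover $T$ and $\widehat T$ have the same annihilator in $\Br(X_v)$.
\end{proof}

\begin{lemma}\label{curve}
Let $C$ be a nice curve over $K$ and $N\geq1$. There are an integer $m\geq 1$ and a finite set $S'$ of finite places such that every $\zeta\in A_0(C)$ orthogonal to $\Br(C_v)[m]$ for all $v\in S'$ lies in $NA_0(C)$.
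\end{lemma}
\begin{proof}
Let $J$ be the Jacobian. The subgroup $NA_0(C)$ of $J(K)$ has finite index. By a theorem of Serre, $\widehat{J(K)}$ injects into the product of the $J(K_v)$ over the finite places (\cite{Se71}, \cite[I.6.23]{Mi06}). By compactness there are $m$ and $S'$ such that $NA_0(C)$ contains every point of $J(K)$ lying in $mJ(K_v)$ for all $v\in S'$. By Lichtenbaum's duality \cite{Lic69}, $\Pic(C_v)/m$ injects into $\Br(C_v)[m]^\vee$.
\end{proof}

\begin{lemma}\label{locconst}
Let $X$ be a nice variety over a number field $L$. Let $E(X)\subset\Br(X)/\Br(L)$ be the group of classes orthogonal to $A_0(X_u)$ for all places $u$ of $L$. Then $E(X)[\ell]$ is finite.
\end{lemma}
\begin{proof}
Choose a smooth projective model $\mathcal X$ with geometrically connected fibers over a ring of integers $\mathcal O_L[1/m]$ with $\ell\mid m$. Let $\alpha\in\Br(X)\{\ell\}$ represent an element of $E(X)$. For $u\nmid m$, let $\chi_u\in H^1(\mathcal X_{\kappa(u)},\Q_\ell/\Z_\ell)$ be its residue along the special fiber.

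Every closed point $y$ of the special fiber lifts to an unramified closed point $\tilde y$ of $X_u$ of the same degree. Up to a fixed sign, $\langle\tilde y,\alpha\rangle_u=\chi_u(\mathrm{Frob}_y)$. So $\chi_u$ kills the zero-cycles of degree zero. The special fiber has a zero-cycle of degree one by Lang--Weil. Hence $\chi_u$ agrees with a character of $G_{\kappa(u)}$ on all Frobenius elements, and by Chebotarev's theorem it equals this character.

By class field theory there is a class in $\Br(L)\{\ell\}$ with residue $\chi_u$ for all $u\nmid m$. By purity, $\alpha\in\Br(L)+\Br(\mathcal X)\{\ell\}$. The group $\Br(\mathcal X)\{\ell\}$ is of cofinite type, since $H^2(\mathcal X,\mu_\ell)$ is finite (\cite[II.7.1]{Mi06}). So is its subquotient $E(X)\{\ell\}$.
\end{proof}

\begin{theorem}\label{SS}
If $v$ is archimedean, or if $v$ is finite and does not divide $n$, then $\CH_0(X_v)/n$ is finite.
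\end{theorem}
For finite $v$ this is the theorem of Saito and Sato \cite{SS10} combined with Gabber's alterations, see \cite[Sec. 3]{Co11}. For real $v$ see \cite{CI81}. For complex $v$ the group $A_0(X_v)$ is divisible.

Most of the time we need only the following approximation property. It is a variant, in degree zero, of the cohomological conjecture of \cite{Co99}.

\begin{condition}\label{star}
We say that $K$ satisfies $(\star)$ if the following holds for every nice variety $X$ over $K$. Let $(\hat z_v)\in\prod_v\widehat{A_0(X_v)}$ be orthogonal to $\Br(X)$, let $m\geq1$ and let $S'$ be a finite set of finite places. Then there is a $z\in A_0(X)$ with $\langle z,\beta\rangle_v=\langle\hat z_v,\beta\rangle_v$ for all $v\in S'$ and all $\beta\in\Br(X_v)[m]$.
\end{condition}

Conjecture \ref{E0} implies $(\star)$, by reduction modulo $m$.

\section{A splitting fibration}\label{secsplit}
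\begin{definition}
A morphism $f:W\to X$ is \emph{admissible} if it is smooth, quasi-projective and surjective with geometrically connected fibers.
\end{definition}

\begin{lemma}\label{index}
Let $X$ be a nice variety over $K$ and let $f:W\to X$ be admissible. There are an integer $N\geq1$ and a finite set $S\subset P_K$ such that for every field $F\supset K$ and every $x\in X(F)$:
\begin{enumerate}
\item the fiber $W_x$ has a zero-cycle of degree $N$;
\item if $F$ is a finite extension of $K_v$ with $v\notin S$, then $W_x$ has a zero-cycle of degree one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The morphism $f$ has a section over an \'etale covering of $X$ of finite type. If the fibers of this covering have degree at most $r$, take $N=r!$.

(2) Choose $S$, containing the archimedean places, such that $f$ extends to an admissible morphism $\mathcal W\to\mathcal X$ with $\mathcal X$ projective over the $S$-integers. Then $x$ extends to an $\mathcal O_F$-point. So $W_x$ has a smooth model whose special fiber is geometrically irreducible. By Lang--Weil and Hensel's lemma, $W_x$ has points over the unramified extensions of $F$ of every large degree.
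\end{proof}

\begin{proposition}\label{split}
Let $X$ be a nice variety of dimension $d\geq2$ over $K$ and $n\geq1$. There are a nice curve $D\subset X$ and an admissible morphism $f:W\to X$ such that for every field $F\supset K$
$$\im\big[f_*:Z_0(W_F)\to\CH_0(X_F)\big]\subset n\CH_0(X_F)+\im\big[\CH_0(D_F)\to\CH_0(X_F)\big].$$
\end{proposition}
\begin{proof}
Embed $X$ in a projective space, and let $H$ be the space of linear forms.

\emph{Step 1: the construction over an open subset of $X$.} Let $R$ be the scheme of quadruples $(x,s,y,\lambda)$ of the following kind. The tuple $s\in H^{d-1}$ cuts out a smooth curve $C_s\subset X$, the points $x$ and $y$ lie on $C_s$, and $\lambda$ is a point of the Jacobian of $C_s$ with
$$n\lambda=x-y.$$
Let $R_{\bar\eta}$ be the geometric generic fiber of the projection $x:R\to X$. It is smooth over a non-empty open subset of the vector space of tuples $s$ vanishing at $\bar\eta$. Its fiber over $s$ is the pullback of multiplication by $n$ along an Abel--Jacobi map of $C_s$, which is connected. So $R_{\bar\eta}$ is smooth and irreducible.

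The projection $y:R_{\bar\eta}\to X_{\bar\eta}$ is dominant. By Bertini's theorem \cite[Thm. 6.10]{Jo83}, the inverse image of a general linear subspace of codimension $d-1$ is smooth and irreducible. The $K$-points of the Grassmannian remain Zariski dense over $\bar\eta$. We may therefore take this subspace to be defined over $K$ and to meet $X$ in a nice curve $D$. The subscheme of $R$ defined by $y\in D$ is then admissible over a dense open subset $U_1\subset X$. Let $W_1\to U_1$ be this restriction.

If $x\in U_1(F)$ lifts to $W_1(F)$, then $\lambda$ is a divisor class, since $C_s$ has an $F$-point. So the class of $x$ lies in $n\CH_0(X_F)+\im\,\CH_0(D_F)$.

\emph{Step 2: extension to $X$.} Let $A$ be the scheme of pairs $(x,t)\in X\times H^d$ such that $t$ cuts out a finite \'etale subscheme of $X$ which contains $x$ and whose other points lie in $U_1$. It is open in a vector bundle over $X$, and it surjects onto $X$ by Bertini's theorem. The other points form a finite \'etale scheme $A'\to A$ with a morphism $A'\to U_1$. Let $W$ be the Weil restriction of $W_1\times_{U_1}A'$ along $A'\to A$. The morphisms $W\to A$ and $A\to X$ are admissible, hence so is their composite $f$.

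Consider an $F$-point of $W$ above $(x,t)$. In $\CH_0(X_F)$ we have
$$[x]=c_1(\mathcal O(1))^d-[A'_{(x,t)}].$$
The first term comes from $D$. Every point of $A'_{(x,t)}$ lifts to $W_1$ over its own residue field. So $[x]\in n\CH_0(X_F)+\im\,\CH_0(D_F)$. Applying this over finite extensions of $F$ and pushing forward gives the statement for all closed points of $W_F$.
\end{proof}

\section{A Lefschetz theorem}\label{seclef}
Let $Y\subset\PP^M$ be a nice variety of dimension $e\geq2$ over a field of characteristic zero. Let $Z\subset Y$ be a finite subscheme and let
\begin{equation}\label{mlarge}
m\geq\deg Z+e+3.
\end{equation}
We denote by $B(Z,m)$ the affine space of $(e-1)$-tuples of forms of degree $m$ on $\PP^M$ vanishing on $Z$. For a point $b$ of it, $C_b\subset Y$ is the zero scheme.

Recall that a finite subscheme of degree at most $m+1$ imposes independent conditions on forms of degree $m$. Moreover, the ideal sheaf of $Z$ is generated by such forms. So if $Z$ has embedding dimension at most one, then $C_b$ is a nice curve for general $b$, by Bertini's theorem.

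The following bound is a uniform statement in the spirit of the finiteness theorem of Katz and Lang \cite{KL81}. What matters is that it depends neither on $Z$ nor on $m$.

\begin{proposition}\label{lef}
Let $Y$ be as above and defined over $K$. Let $U\subset Y$ be a dense open subset and $\cL$ a locally constant constructible sheaf of $\F_\ell$-vector spaces on $U$. There is a constant $c(\cL)$ with the following property. For every reduced finite $Z$ meeting $U$ and every $m$ satisfying \eqref{mlarge}, there is a Hilbert subset of $B(Z,m)(K)$ for whose elements $b$ the curve $C_b$ is nice and
$$\big|H^1((C_b\cap U)_{\bar K},\cL)^{G_K}\big|\leq c(\cL).$$
\end{proposition}

We first work over $k=\bar K$, and write $B=B(Z,m)$. Let $U'\to U$ be a connected Galois covering with group $G$ which trivializes $\cL$. Let $U''\subset U'$ be the complement of the inverse image of $Z$. The incidence variety
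$$\cC=\{(u,b)\in U''\times B:\ b(u)=0\}$$
is a vector bundle over $U''$. Let $\pi:\cC\to B$ be the projection.

\begin{lemma}\label{bertini}
The generic fiber of $\pi$ is geometrically irreducible. Every prime divisor of $\cC$ which does not dominate $B$ is the divisor of a polynomial on $B$.
\end{lemma}
\begin{proof}
For fixed $u$, the differential $db_u$ runs through all $(e-1)\times e$ matrices. Those of rank less than $e-1$ have codimension two. So $\pi$ is smooth of relative dimension one outside a closed subset of codimension two. It follows that for a prime divisor $\Delta\subset B$, every component of $\pi^*\Delta$ has multiplicity one and dominates $\Delta$. It therefore suffices to prove the following claim: if $\Delta\subset B$ is closed and irreducible of codimension at most one, then the geometric generic fiber of $\pi$ over $\Delta$ does not contain two distinct irreducible curves.

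We use the point counting method of Poonen and Slavov \cite{PS20}, with the fourth moment in place of the variance. Suppose that the claim fails. Then there are an irreducible variety $\Delta'$, quasi-finite and dominant over $\Delta$, and two closed subschemes of $\cC\times_B\Delta'$ whose geometric fibers over $\Delta'$ are distinct irreducible curves. Spread everything out and specialize to a finite field. We can do this so that these properties, all dimensions and degrees, and the geometric irreducibility of $U''$ and $\Delta'$ are preserved.

Let $\F_q$ be a large extension of this field. For $b\in B(\F_q)$, let $\nu(b)$ be the number of $\F_q$-points of $\pi^{-1}(b)$. By Lang--Weil, $\nu(b)\geq2q-O(q^{1/2})$ for $b$ in the image of $\Delta'(\F_q)$. So for uniformly random $b$ we have
\begin{equation}\label{lower}
\mathrm{Prob}(\nu\geq3q/2)\gg q^{-1}.
\end{equation}

On the other hand $\nu=\sum_yr(y)\xi_y$. Here $y$ runs through $(U\setminus Z)(\F_q)$, the integer $r(y)\leq|G|$ is the number of $\F_q$-points of $U''$ above $y$, and $\xi_y$ is the indicator function of the event $b(y)=0$. By \eqref{mlarge}, the $\xi_y$ have mean $q^{1-e}$ and any four of them are independent. So $\nu$ has mean $\mu=q^{1-e}|U''(\F_q)|=q(1+o(1))$, and
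$$\mathbb E\big((\nu-\mu)^4\big)\leq|G|^3\mu+3|G|^2\mu^2=O(q^2).$$
Markov's inequality gives $\mathrm{Prob}(\nu\geq3q/2)=O(q^{-2})$, which contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lef}]
By generic base change \cite[Th. finitude, 1.9]{De77}, the groups $H^1((C_b\cap U)_{\bar K},\cL)$ are the stalks of a locally constant constructible sheaf on a dense open subset $B^\circ$ of the $K$-variety $B(Z,m)$. For $b$ in a Hilbert subset, $G_K$ and $\pi_1(B^\circ)$ act on the stalk through the same finite group. Let $E=k(B)$ and let $C/E$ be the generic curve. It suffices to bound the order of $H^1((C\cap U)_{\bar E},\cL)^{G_E}$.

Let $C'$ be the inverse image of $C$ in $U'_E$. It is a smooth curve, geometrically connected by Lemma \ref{bertini}. It has an $E$-point because $Z$ meets $U$. So every $G_E$-invariant class in $H^1(C'_{\bar E},\mu_\ell)$ lifts to $H^1(C',\mu_\ell)$.

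At the generic point, such a lift is given by a function $h\in k(\cC)^\times$. Its order along each prime divisor of $\cC$ dominating $B$ is divisible by $\ell$. By Lemma \ref{bertini} we may multiply $h$ by an element of $E^\times$ so that this holds for all prime divisors. Then $h$ defines a class in
$$H^1(\cC,\mu_\ell)=H^1(U'',\mu_\ell)=H^1(U',\mu_\ell).$$
The first equality is homotopy invariance. The second is purity, since $e\geq2$. Hence all invariant classes come from $H^1(U',\mu_\ell)$.

Put $L=H^0(U',\cL)$ and identify $\mu_\ell$ with $\F_\ell$ over $k$. The exact sequence
$$0\to H^1(G,L)\to H^1((C\cap U)_{\bar E},\cL)\to H^1(C'_{\bar E},\F_\ell)\otimes L$$
shows that $c(\cL)=|H^1(G,L)|\cdot|H^1(U',\F_\ell)\otimes L|$ has the required property.
\end{proof}

\section{A moving lemma}\label{secmov}
A cycle which is divisible by $N$ on $X_v$ need not be divisible on a curve containing it. In this section we show that this can be achieved after moving the cycle in $X\times\PP^1$. Let $X$ be a nice variety of dimension $\geq1$ over $K$. We fix $N\geq1$ and a projective embedding of $Y=X\times\PP^1$, and we use the notation of Section \ref{seclef}. In the first two lemmas, $F$ is a completion of $K$.

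\begin{lemma}\label{open}
Let $T$ be an $F$-variety, $\cC\to T$ a projective family of nice curves, and $\mathcal M$ a line bundle on $\cC$ of relative degree zero. The set of $t\in T(F)$ with $\mathcal M_t\in N\Pic(\cC_t)$ is open.
\end{lemma}
\begin{proof}
This is a variant of \cite[Lemme 1.8]{Wi12}. Suppose that $\mathcal M_{t_0}$ is divisible by $N$. Every divisor on $\cC_{t_0}$ extends over a pointed \'etale neighborhood of $t_0$. We may therefore assume that $\mathcal M_{t_0}$ is trivial.

Let $J$ be the relative Jacobian and $\delta$ the degree of a relatively ample line bundle. Pull back multiplication by $N\delta$ on $J$ along the section $\mathcal M$. This gives an \'etale covering of $T$ with an $F$-point above $t_0$. So for $t$ near $t_0$ we have $\mathcal M_t\in N\delta J_t(F)\subset N\Pic(\cC_t)$.
\end{proof}

Let $\Xi$ be a finite \'etale $F$-scheme with zero-cycles $\xi_1,\dots,\xi_r$ of degree zero, and fix $m\geq\deg\Xi+e+3$. We call a closed immersion $\iota:\Xi\to Y_F$ \emph{good} if there is a $b\in B(\iota(\Xi),m)(F)$ such that $C_b$ is a nice curve and $\iota_*\xi_i\in N\Pic(C_b)$ for all $i$.

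\begin{lemma}\label{good}
\begin{enumerate}
\item The good immersions form an open subset of $Y(\Xi)$.
\item Let $\phi:\Xi\to X_F$ be a morphism with $\phi_*\xi_i\in NZ_0(X_F)$ for all $i$. Then there is a $\tau:\Xi\to\A^1_F$ such that $(\phi,\tau)$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The closed immersions form an open subscheme of the Weil restriction of $Y$ along $\Xi$. The pairs $(\iota,b)$ with $b\in B(\iota(\Xi),m)$ form a vector bundle over it. Apply Lemma \ref{open} to the open part of this bundle where $C_b$ is a smooth curve.

(2) Choose a closed immersion $\sigma:\Xi\to\A^1_F$ and put $\iota_\varepsilon=(\phi,\varepsilon\sigma)$. This is a closed immersion for $\varepsilon\neq0$. Let $\Xi_0\subset X_F$ be the reduced image of $\phi$. Let $Z_\varepsilon\subset\Xi_0\times\A^1$ be defined by the characteristic polynomial of $\varepsilon\sigma$ with respect to the finite \'etale morphism $\Xi\to\Xi_0$. The $Z_\varepsilon$ form a finite flat family of degree $\deg\Xi$ over the $\varepsilon$-line, and $\iota_\varepsilon$ factors through it.

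The scheme $Z_0$ has embedding dimension at most one. So there is a $b_0\in B(Z_0,m)(F)$ with $C_{b_0}$ a nice curve. The spaces $B(Z_\varepsilon,m)$ form a vector bundle, and we extend $b_0$ to a section $b_\varepsilon$. Near $\varepsilon=0$, the cycles $\iota_{\varepsilon*}\xi_i$ form a relative divisor on the smooth family $C_{b_\varepsilon}$. For $\varepsilon=0$ this divisor is $\phi_*\xi_i\times\{0\}$, which is divisible by $N$. By Lemma \ref{open}, $\iota_\varepsilon$ is good for small $\varepsilon\neq0$.
\end{proof}

\begin{proposition}\label{moving}
Let $S\subset P_K$ be finite and non-empty, let $z_1,\dots,z_r\in A_0(X)$ be divisible by $N$ in $A_0(X_v)$ for all $v\in S$, and let $x_0\in X$ be a closed point. Then there are
\begin{enumerate}
\item a reduced finite subscheme $Z\subset Y$ with a point $c_0$ mapping isomorphically onto $x_0$,
\item zero-cycles $\zeta_i$ on $Z$ with image $z_i$ in $\CH_0(X)$,
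\item an integer $m$ satisfying \eqref{mlarge} and non-empty open subsets $\Omega_v\subset B(Z,m)(K_v)$, $v\in S$,
\end{enumerate}
such that for all $b\in\Omega_v$ the curve $C_b$ is nice and $\zeta_i\in N\Pic(C_b)$ for all $i$.
\end{proposition}
\begin{proof}
\emph{Step 1: the local relations lie on global curves.} Represent the $z_i$ by cycles. Let $K_v'$ be the algebraic closure of $K$ in $K_v$. The field $K_v$ is a filtered union of smooth $K_v'$-algebras. Each of them has a $K_v'$-point, by the implicit function theorem. Spreading out and specializing, we see that $z_i$ is divisible by $N$ in $\CH_0(X_{K'_v})$.

An integral curve in $X_{K_v'}$ is a component of the base change of a curve in $X$. So for each $i$ there are a smooth projective curve $\Gamma_i$ over $K$, possibly disconnected, a morphism $\Gamma_i\to X$, and for each $v\in S$ an invertible rational function $g_{i,v}$ on $(\Gamma_i)_{K_v}$, such that
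\begin{equation}\label{rel}
z_i-\dv(g_{i,v})\in NZ_0(X_v).
\end{equation}
Here we put $g_{i,v}=1$ on the components which are not needed at $v$.

\emph{Step 2: approximation of the functions.} Write $g_{i,v}=s_{i,v}/t_{i,v}$, where $s_{i,v}$ and $t_{i,v}$ are sections with finite zero schemes of a very ample line bundle defined on $\Gamma_i$. By weak approximation there are sequences $s_i^{(j)},t_i^{(j)}$ of sections over $K$, with reduced finite zero schemes, which converge to $s_{i,v},t_{i,v}$ for every $v\in S$.

Let $\Xi^{(j)}$ be the disjoint union of $x_0$, the supports of the $z_i$, and the zero schemes of all $s_i^{(j)}$ and $t_i^{(j)}$. Let $\phi^{(j)}:\Xi^{(j)}\to X$ be the natural morphism. The cycle
$$\xi_i^{(j)}=z_i-\dv(s_i^{(j)})+\dv(t_i^{(j)})\in Z_0(\Xi^{(j)})$$
maps to the class $z_i$. The degree of $\Xi^{(j)}$ does not depend on $j$. We fix $m\geq\deg\Xi^{(j)}+e+3$.

There are only finitely many \'etale $K_v$-algebras of a given degree, and the $\Gamma_i$ are projective. After passing to a subsequence we may thus assume the following for every $v\in S$: over $K_v$, each of the zero schemes is identified with an \'etale scheme independent of $j$, and its embeddings into $\Gamma_i$ converge to a morphism. Then $(\Xi^{(j)},\xi_i^{(j)})_{K_v}$ is identified with a fixed pair $(\Xi_v,\xi_{i,v})$, and $\phi^{(j)}$ converges to some $\phi_v\in X(\Xi_v)$. By continuity in the symmetric powers of $\Gamma_i$,
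$$\phi_{v*}\xi_{i,v}=z_i-\dv(s_{i,v})+\dv(t_{i,v}).$$
This lies in $NZ_0(X_v)$ by \eqref{rel}.

\emph{Step 3: choice of the second coordinate.} By Lemma \ref{good}(2) there are $\tau_v$ such that $(\phi_v,\tau_v)$ is good. By Lemma \ref{good}(1) we can fix $j$ such that $(\phi^{(j)},\tau_v)$ is good for all $v\in S$. By weak approximation there is then a $\tau:\Xi^{(j)}\to\A^1_K$ such that $\iota=(\phi^{(j)},\tau)$ is good over $K_v$ for all $v\in S$. In particular $\iota$ is a closed immersion. Put $Z=\iota(\Xi^{(j)})$, $c_0=\iota(x_0)$ and $\zeta_i=\iota_*\xi_i^{(j)}$. Lemma \ref{open} provides the sets $\Omega_v$.
\end{proof}

\section{Main theorem: a finiteness theorem for zero-cycles}\label{secmain}
We first prove the uniform bound.

\begin{theorem}\label{boundintext}
Let $X$ be a nice variety of dimension $\geq1$ over $K$, let $f:W\to X$ be admissible, and let $N\geq1$. There is a constant $c$ with the following property. For all $S$ and $z_1,\dots,z_r$ as in Proposition \ref{moving}, there are a nice curve $C$, a morphism $C\to X$, classes $\zeta_i\in A_0(C)$ mapping to $z_i$, and a nice compactification $g:V\to C$ of $W\times_XC\to C$, such that $\zeta_i\in NA_0(C_v)$ for all $v\in S$ and $|\Ob(V/C)/N|\leq c$.
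\end{theorem}
\begin{proof}
Choose a nice compactification $f^c:W^c\to X$ of $f$, a dense open subset $U\subset X$ over which $f^c$ is smooth, and a closed point $x_0\in U$. Let $K_0$ be the residue field of $x_0$ and $V_0$ the fiber of $f^c$ over it. This is a nice variety over $K_0$. We call a finite group \emph{bounded} if its order is bounded in terms of these choices and $N$ alone.

\emph{Step 1: choice of the curve.} Take $Z$, $c_0$, $\zeta_i$, $m$ and $\Omega_v$ from Proposition \ref{moving}. For each $\ell\mid N$, apply Proposition \ref{lef} to the pullback of $R^1f^c_*\mu_\ell$ to $U\times\PP^1$. A finite intersection of Hilbert subsets is dense in $\prod_{v\in S}B(Z,m)(K_v)$ (\cite{Ek90}). So we can choose $b$ in all these Hilbert subsets and in all $\Omega_v$. Put $C=C_b$ and $C^\circ=C\cap(U\times\PP^1)$.

By resolution of singularities, choose $g:V\to C$ such that $V$ contains both $W\times_XC$ and $V^\circ=W^c\times_XC^\circ$ as open subsets. The fiber of $g$ over $c_0$ is $V_0$. For a torsion group $A$ with $A[\ell]$ finite we have $|A/\ell^j|\leq|A[\ell]|^j$. It therefore remains to show that $\Ob(V/C)[\ell]$ is bounded for $\ell\mid N$.

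\emph{Step 2: restriction to one fiber.} The map
$$\Br(V)/g^*\Br(C)\to\Br(V^\circ)/g^*\Br(C^\circ)$$
is injective. Indeed, since $f$ is admissible, each closed fiber of $g$ has a geometrically integral component of multiplicity one. So a class $\beta\in\Br(C^\circ)$ has trivial residues on $C$ as soon as $g^*\beta$ is unramified on $V$. Now consider the restriction
$$\rho:\Br(V^\circ)/g^*\Br(C^\circ)\to\Br(V_0)/\Br(K_0).$$
Local zero-cycles of degree zero on $V_0$ map to zero on $C$. Hence $\rho$ maps $\Ob(V/C)$ into the group $E(V_0)$ of Lemma \ref{locconst}, whose $\ell$-torsion is bounded. It remains to bound $(\ker\rho)[\ell]$.

\emph{Step 3: passage to finite coefficients.} For $j\in\{1,\infty\}$, let $\cK_j=\tau_{\geq1}Rg_*\mu_{\ell^j}$ on $C^\circ$. It is the cone of $\mu_{\ell^j}\to Rg_*\mu_{\ell^j}$, and its formation commutes with restriction to $c_0$. There is an exact triangle $\cK_1\to\cK_\infty\xrightarrow{\ell}\cK_\infty$. Put
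$$H=H^2(V^\circ,\mu_{\ell^\infty})/g^*H^2(C^\circ,\mu_{\ell^\infty})\subset H^2(C^\circ,\cK_\infty).$$
By the Kummer sequence, the $\ell$-primary part of $\Br(V^\circ)/g^*\Br(C^\circ)$ is the quotient of $H$ by the image of $\Pic(V^\circ)\otimes\Q_\ell/\Z_\ell$, which is divisible. So every $\alpha\in(\ker\rho)[\ell]$ lifts to $H[\ell]$, and then to a class $\tilde\alpha\in H^2(C^\circ,\cK_1)$.

Since $\rho(\alpha)=0$, the image of $\tilde\alpha$ in $H^2(c_0,\cK_\infty)$ is an $\ell$-torsion element of the image of $\Pic(V_0)\otimes\Q_\ell/\Z_\ell$. These elements form a bounded group, because $\Pic(V_0)$ is finitely generated. The kernel of $H^2(c_0,\cK_1)\to H^2(c_0,\cK_\infty)$ is $H^1((V_0)_{\bar K_0},\mu_{\ell^\infty})^{G_{K_0}}/\ell$, which is also bounded. Thus $\tilde\alpha|_{c_0}$ lies in a bounded group. It remains to bound the kernel of
$$H^2(C^\circ,\cK_1)\to H^2(c_0,\cK_1).$$

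\emph{Step 4: the Lefschetz theorem.} Let $\cL=R^1g_*\mu_\ell$. On $C^\circ$ and on $c_0$ there are exact sequences
$$0\to H^1(-,\cL)\to H^2(-,\cK_1)\to H^0(-,R^2g_*\mu_\ell).$$
Restriction to $c_0$ is injective on the last term, since the sheaf is locally constant. So the kernel in question equals the kernel of $H^1(C^\circ,\cL)\to H^1(c_0,\cL)$. With $M=H^0(C^\circ_{\bar K},\cL)$ we have the exact sequence
$$0\to H^1(K,M)\to H^1(C^\circ,\cL)\to H^1(C^\circ_{\bar K},\cL)^{G_K}.$$
The last group is bounded by the choice of $b$.

Finally, $M$ is a $G_{K_0}$-submodule of the stalk $L$ of $\cL$ at $c_0$, and $L$ is bounded. On $H^1(K,M)$, restriction to $c_0$ is the composite
$$H^1(K,M)\to H^1(K_0,M)\to H^1(K_0,L).$$
If $K_1$ is the Galois closure of $K_0/K$, the first map has a kernel of order at most $|L|^{[K_1:K]}$. The second has a kernel of order at most $|L|$. This completes the proof.
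\end{proof}

\begin{theorem}\label{lifting}
Assume that $K$ satisfies $(\star)$. Let $X$ be a nice variety of dimension $\geq1$ and let $f:W\to X$ be admissible. Let $N$ and $S\neq\emptyset$ be as in Lemma \ref{index}. Then the group
$$\ker\Big[A_0(X)\to\prod_{v\in S}A_0(X_v)/N\Big]$$
has finite image in $Q=\mathrm{coker}[f_*:Z_0(W)\to\CH_0(X)]$.
\end{theorem}
\begin{proof}
Let $z_1,\dots,z_r$ be elements of this kernel. We show that they generate a subgroup of $Q$ of order at most the constant $c$ of Theorem \ref{boundintext}. Since $c$ does not depend on the $z_i$, this proves the theorem.

Take $g:V\to C$ and $\zeta_i$ from Theorem \ref{boundintext}, and put
$$\Lambda=\{\zeta\in A_0(C):\ \zeta\in g_*A_0(V_v)\text{ for all }v\in P_K\}.$$
By Lemma \ref{index}(1), the cokernel of $g_*$ on $A_0$ is killed by $N$, over $K$ and over each $K_v$. By Lemma \ref{index}(2) it vanishes over $K_v$ for $v\notin S$. Hence $\zeta_i\in\Lambda$. Every zero-cycle on $V$ can be moved into the open subset $W\times_XC$, so $g_*A_0(V)$ maps to zero in $Q$. It therefore suffices to construct an injection
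\begin{equation}\label{inj}
\Lambda/g_*A_0(V)\hookrightarrow\Ob(V/C)^\vee.
\end{equation}
Its image is then killed by $N$ and lies in $(\Ob(V/C)/N)^\vee$.

For $\zeta\in\Lambda$ choose lifts $w_v\in A_0(V_v)$, and consider the character
$$\chi:\Br(V)\to\Q/\Z,\qquad\alpha\mapsto\sum_v\langle w_v,\alpha\rangle_v.$$
It vanishes on $g^*\Br(C)$ by the reciprocity law. The induced character of $\Ob(V/C)$ does not depend on the lifts. It is additive in $\zeta$, and it is zero if $\zeta\in g_*A_0(V)$. This defines \eqref{inj}.

Suppose that $\chi$ vanishes on $\Ob(V/C)$. Let $T_v=\ker[A_0(V_v)\to A_0(C_v)]$. By Lemma \ref{closed}, the image $I_v$ of $\widehat{T_v}$ in $\Br(V_v)^\vee$ is compact. So the continuous map $\prod_vI_v\to\Br(V)^\vee$ has closed image. The annihilator of this image is the inverse image of $\Ob(V/C)$ in $\Br(V)$. By Pontryagin duality, $\chi$ is the image of a family $(t_v)\in\prod_v\widehat{T_v}$.

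The family $(w_v-t_v)$ is then orthogonal to $\Br(V)$, and
$$\langle w_v-t_v,g^*\beta\rangle_v=\langle\zeta,\beta\rangle_v\qquad\text{for all }\beta\in\Br(C_v).$$
Apply $(\star)$ to $V$ and this family, with $m$ and $S'$ as in Lemma \ref{curve}. We obtain $w\in A_0(V)$ such that $\zeta-g_*w$ is orthogonal to $\Br(C_v)[m]$ for all $v\in S'$. Hence $\zeta-g_*w\in NA_0(C)\subset g_*A_0(V)$. So \eqref{inj} is injective.
\end{proof}

\begin{theorem}\label{mainintext}
Let $X$ be a nice variety over $K$ and $n\geq1$.
\begin{enumerate}
\item If Conjecture \ref{E0} holds, then $\lambda_n$ has finite kernel and finite cokernel.
\item If $K$ satisfies $(\star)$, then $\ker(\lambda_{n^a})$ has finite image in $\CH_0(X)/n$ for some $a\geq1$. In particular $\CH_0(X)/n$ is finite if $\CH_0(X_v)/n$ is finite for all $v\mid n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Over every field, $\CH_0\cong A_0\oplus\Z$. So $A_0/n$ is a subgroup of finite index in $\CH_0/n$, and we may work with $A_0$ throughout. Replacing $X$ by $X\times\PP^2$, we may assume that $\dim X\geq2$.

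(2) Take $D$ and $f:W\to X$ from Proposition \ref{split}, and $N$ and $S\neq\emptyset$ from Lemma \ref{index}. Choose $a\geq1$ and $N'$ prime to $n$ such that $N$ divides $n^aN'$. Put
$$\Sigma=\ker\Big[A_0(X)\to\prod_{v\mid n}A_0(X_v)/n^a\Big].$$
Let $\Sigma'\subset\Sigma$ consist of the classes which are divisible by $n^a$ at every $v\in S$. It has finite index by Theorem \ref{SS}. By Theorem \ref{lifting}, $N'\Sigma'$ has finite image in $Q$, hence in the quotient
$$\CH_0(X)/(n\CH_0(X)+\im\,\CH_0(D))$$
of $Q$. The group $\CH_0(D)/n$ is finite by the Mordell--Weil theorem, and $N'$ is invertible modulo $n$. So $\Sigma$ has finite image in $\CH_0(X)/n$.

If the groups $A_0(X_v)/n$ are finite for $v\mid n$, then so are the groups $A_0(X_v)/n^a$. In that case $\Sigma$ has finite index in $A_0(X)$, and $\CH_0(X)/n$ is finite.

(1) We first show that for every $m\geq1$ the group
$$R_m=\mathrm{coker}\Big[A_0(X)\to\prod_{v\mid n}A_0(X_v)/m\Big]$$
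is finite. Let $P=\prod_{v\mid n}\widehat{A_0(X_v)}$, and let $P_0$ be the kernel of $P\to\prod_{v\mid n}\Br(X_v)^\vee$. By Lemma \ref{closed}, $P/P_0$ is a product of finitely generated $\Z_\ell$-modules, one for each $\ell$. So $P/(P_0+mP)$ is finite. An element of $P_0$, extended by zero at the other places, is orthogonal to $\Br(X)$. By Conjecture \ref{E0} it maps to zero in $R_m$. Hence $R_m$ is a quotient of $P/(P_0+mP)$. For $m=n$ this shows that $\lambda_n$ has finite cokernel.

Let $\Theta$ be the kernel of $A_0(X)\to\prod_{v\mid n}A_0(X_v)/n$. Conjecture \ref{E0} implies $(\star)$, so we can take $a$ and $\Sigma$ as above. The natural map
$$\Theta\to\mathrm{coker}\Big[nA_0(X)\to\prod_{v\mid n}nA_0(X_v)/n^aA_0(X_v)\Big]$$
has kernel $nA_0(X)+\Sigma$. Its target is a quotient of $R_{n^a}$, hence finite. Since $\Sigma$ has finite image in $A_0(X)/n$, so has $\Theta$.
\end{proof}

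\begin{corollary}\label{corintext}
Assume that $K$ satisfies $(\star)$, and let $X$ be a nice variety over $K$.
\begin{enumerate}
\item If $X$ is geometrically rationally connected, then $A_0(X)\to\prod_vA_0(X_v)$ has finite kernel.
\item If $X$ is a surface and $\CH_0(X_v)/n$ is finite for all $v\mid n$, then $H^3(X,\mu_n^{\otimes2})\to H^3_{\mathrm{nr}}(X,\mu_n^{\otimes2})$ has finite cokernel.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The group $A_0(X)$ is killed by some $n\geq1$ (\cite[Prop. 11]{Co05}), so it injects into $\CH_0(X)/n$. Now apply Theorem \ref{mainintext}(2).

(2) By the Bloch--Ogus spectral sequence \cite{BO74}, the cokernel injects into $\CH^2(X)/n=\CH_0(X)/n$.
\end{proof}

\section{Zero-cycles of degree one}\label{secone}
It remains to deduce $(\star)$ from Conjecture \ref{E1}. Let $X$ be a nice variety over $K$. Let $X^{[r]}\to\Sym^rX$ be a projective resolution of singularities which is an isomorphism over the open subset $X^{[r]}_\circ$ of reduced cycles. We use the following result.

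\begin{theorem}[{\cite[Cor. 1.5]{CZ26}}]\label{CZ}
An adelic point of $X^{[r]}$ is orthogonal to $\Br(X^{[r]})$ if and only if the associated family of local zero-cycles on $X$ is orthogonal to $\Br(X)$.
\end{theorem}

We turn local conditions into conditions of solubility by means of Severi--Brauer schemes. This is the device by which the Brauer--Manin obstruction is compared with descent (see \cite[Sec. 5.3]{Sk01}).

\begin{theorem}\label{degreeone}
If Conjecture \ref{E1} holds, then $K$ satisfies $(\star)$.
\end{theorem}
\begin{proof}
Let $X$, $(\hat z_v)$, $m$ and $S'$ be as in Condition \ref{star}. Replacing $X$ by $X\times\PP^2$, we may assume that $\dim X\geq2$. The pairing respects primary decompositions. So we may also assume that the $\ell$-adic components of all $\hat z_v$ vanish for $\ell\nmid m$.

\emph{Step 1: effective cycles of the same degree.} Let $D\subset X$ be the curve of Proposition \ref{split} for $n=m$, and let $x\in D$ be a closed point. We claim that for each $v$ there is a nice curve $\Gamma_v\subset X_v$ containing $x_{K_v}$, equal to $D_v$ for almost all $v$, such that for all $\ell\mid m$ the groups $A_0(\Gamma_v)$ and $A_0(X_v)$ span the same $\Z_\ell$-submodule of $\Br(X_v)\{\ell\}^\vee$.

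For any single $v$, these submodules are spanned by finitely many cycles, and we take a curve through these cycles and $x$. For almost all $v$, the curve $D_v$ has a zero-cycle of degree one. Proposition \ref{split} and Lemma \ref{index}(2) then give
$$A_0(X_v)=mA_0(X_v)+\im\,A_0(D_v)$$
for almost all $v$. For these $v$ we can take $\Gamma_v=D_v$, by Nakayama's lemma. This proves the claim.

The group $A_0(\Gamma_v)$ is compact, so it surjects onto its completion. Hence there is a $z_v\in A_0(\Gamma_v)$ with the same image in $\Br(X_v)^\vee$ as $\hat z_v$. The genera of the $\Gamma_v$ are bounded. So there is an integer $j\geq1$ such that for every $v$, the divisor $z_v+jx$ is linearly equivalent on $\Gamma_v$ to a reduced effective divisor $p_v$. With $r=j\deg(x)$ we have $p_v\in X^{[r]}_\circ(K_v)$. By Theorem \ref{CZ}, $(p_v)$ is orthogonal to $\Br(X^{[r]})$.

\emph{Step 2: Severi--Brauer schemes.} Let $v_0\in S'$ and $\beta\in\Br(X_{v_0})[m]$. There are finitely many such pairs. The group $H^2(X_{v_0},\mu_m)$ does not change if $K_{v_0}$ is replaced by the algebraic closure of $K$ in it. So $\beta$ comes from a class $\beta_L\in\Br(X_L)$, for some finite extension $L\subset K_{v_0}$ of $K$.

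Let $\beta'\in\Br(X^{[r]}_L)$ be the transfer of $\beta_L$ along the universal zero-cycle. Its value at a point of $X^{[r]}_\circ$ is the value of $\beta_L$ on the corresponding cycle. The family $(p_v)$ is orthogonal to the corestriction of $\beta'$ to $X^{[r]}$. By class field theory there is therefore a $\gamma\in\Br(L)$ such that
$$\gamma=\beta'(p_v)\quad\text{in }\Br(L_u)$$
for all $v\in P_K$ and all places $u$ of $L$ above $v$.

By Gabber's theorem \cite[Thm. 4.2.1]{CS21}, $\beta'-\gamma$ is the class of a Severi--Brauer scheme over $X^{[r]}_L$. Take its Weil restriction along $X^{[r]}_L\to X^{[r]}$. Let $h:T\to X^{[r]}$ be the fiber product of these Weil restrictions over all pairs $(v_0,\beta)$. Then $T$ is a nice variety, and every $p_v$ lifts to $T(K_v)$.

Locally for the \'etale topology, $h$ is a product of projective spaces. So $R^2h_*\mathbb G_m=0$, and $R^1h_*\mathbb G_m$ is a sum of direct images of $\Z$ from the varieties $X^{[r]}_L$. Since $H^1(X^{[r]}_L,\Z)=0$, the Leray spectral sequence shows that $\Br(X^{[r]})\to\Br(T)$ is surjective. Hence the lifts of the $p_v$ are orthogonal to $\Br(T)$.

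\emph{Step 3: conclusion.} By Conjecture \ref{E1}, $T$ has a zero-cycle $t$ of degree one. We may assume that it lies above $X^{[r]}_\circ$. Through the universal zero-cycle, $h_*t$ defines a zero-cycle $q$ of degree $r$ on $X$. For each pair $(v_0,\beta)$ we have $h^*\beta'=\gamma$ on $T_L$, and therefore $\beta_L(q)=\gamma$ in $\Br(L)$. Restricting along $L\subset K_{v_0}$ gives $\langle q,\beta\rangle_{v_0}=\langle p_{v_0},\beta\rangle_{v_0}$. So $z=q-jx\in A_0(X)$ satisfies
$$\langle z,\beta\rangle_{v_0}=\langle z_{v_0},\beta\rangle_{v_0}=\langle\hat z_{v_0},\beta\rangle_{v_0},$$
as required.
\end{proof}

\end{document}
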